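\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\hS}{\widehat{\mathscr{S}}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\oM}{\overline{\mathbf{M}}}
\newcommand{\oN}{\overline{\mathbf{N}}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
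\newcommand{\OO}{\mathbb{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Soergel bimodules in positive characteristic]
{Simple transitive $2$-representations of\\ Soergel bimodules in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irreducible finite Weyl group, we classify the simple transitive
$2$-representations of the $2$-category of Soergel bimodules over an algebraically closed
field of good characteristic. The answer is the same as over the complex numbers.
In arbitrary characteristic, we classify those whose apex is the longest element, in terms of
subgroup schemes of the spectrum of the Chow ring of the corresponding simply connected group.
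With the possible exception of sixteen pairs of a type and a prime, we show that the number of
simple transitive $2$-representations is finite if and only if the characteristic is good.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Simple transitive $2$-representations, introduced in \cite{MM3}, are the composition factors
in the representation theory of finitary $2$-categories. The main test case for their
classification has been the $2$-category of Soergel bimodules. Over $\mathbb{C}$, type $A$ was
settled in \cite{MM3} and type $B_2$ in \cite{Zi}. The cell of the simple reflections and the dihedral
types were treated in \cite{KMMZ,MT}. Eventually, \cite{MMMTZ2} showed that the number of simple
transitive $2$-representations is finite in each finite Coxeter type and listed them outside
types $H_3$ and $H_4$. This was done by a reduction to Lusztig's asymptotic fusion categories,
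which had been identified for Weyl groups in \cite{BFO,Os2}.

The introduction of \cite{KMMZ} asks for the analogue in characteristic $p>0$. The reduction
in \cite{MMMTZ2} rests on Hodge theory of Soergel bimodules, see \cite{EW2}, and on Lusztig's
$\mathbf{a}$-function, and neither is available there. The Kazhdan-Lusztig basis is
replaced by the $p$-canonical basis of \cite{JW}, and the two can differ for primes
exponentially large in the rank, see \cite{Wi2}. The existing literature deals mostly with the
combinatorics of the corresponding cells. Jensen \cite{Je} showed that they are the Kazhdan-Lusztig cells
in type $A$ and refine them in types $B$ and $C$ for $p>2$, and he expected such a refinement
for all good primes. See \cite{EJ,MRT} for further results. We know of no earlier answer to the
question whether the finiteness theorem of \cite{MMMTZ2} survives.

Let $G$ be a simply connected quasi-simple complex algebraic group with Weyl group $W$. Let
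$\Bbbk$ be an algebraically closed field of characteristic $p>0$ and $\cS$ the corresponding
$2$-category of Soergel bimodules, see Subsection~\ref{s3.1}. Recall that $p$ is {\em good} unless
$p=2$ outside type $A$, or $p=3$ in an exceptional type, or $p=5$ in type $E_8$. To each two-sided
Kazhdan-Lusztig cell, Lusztig \cite{Lu} attached a group $\Gamma$, which is one of $(\ZZ/2)^r$,
$S_3$, $S_4$ and $S_5$. Its order is divisible by bad primes only. One cell in type $E_7$ and
two cells in type $E_8$ are called {\em exceptional}. Our first result solves the
classification problem in good characteristic.

\begin{theorem}\label{thmA}
Assume that $p$ is good. The possible apexes of simple transitive $2$-representations of $\cS$ are
the two-sided Kazhdan-Lusztig cells. Let $\cJ$ be such a cell, with group $\Gamma$.
\begin{enumerate}[$($i$)$]
\item If $\cJ$ is not exceptional, then the equivalence classes of simple transitive $2$-representations
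with apex $\cJ$ are in bijection with the $\Gamma$-conjugacy classes of pairs $(\Gamma_1,\xi)$, where
$\Gamma_1$ is a subgroup of $\Gamma$ and $\xi\in H^2(\Gamma_1,\Bbbk^\times)$.
\item If $\cJ$ is exceptional, then there is one such class, that of a cell $2$-representation.
\end{enumerate}
\end{theorem}

Thus the list is the same as over $\mathbb{C}$. In bad characteristic a new phenomenon
appears, already for the longest element $w_0$. The Chow ring $\Bbbk\otimes\mathrm{CH}^*(G)$ is a
finite dimensional local commutative Hopf algebra, so its spectrum $\mathfrak{G}$ is an
infinitesimal group scheme.

\begin{theorem}\label{thmB}
For any $p$, the equivalence classes of simple transitive $2$-representations of $\cS$ with apex
$\{w_0\}$ are in bijection with the pairs $(\mathfrak{H},\xi)$, where $\mathfrak{H}$ is a closed subgroup
scheme of $\mathfrak{G}$ and $\xi\in H^2(\mathfrak{H},\mathbb{G}_m)$.
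\end{theorem}

\begin{theorem}\label{thmC}
The $2$-category $\cS$ has infinitely many pairwise non-equivalent simple transitive
$2$-representations in each of the following cases:
\begin{enumerate}[$($i$)$]
\item\label{thmC.1} $p=2$ in types $B_n$ with $n\geq5$, $D_n$ with $n\geq 6$, $E_7$ and $E_8$, and $p=3$ in type $E_8$;
\item\label{thmC.2} $p=2$ in type $C_n$ with $n\geq 6$.
\end{enumerate}
\end{theorem}

Consequently, finiteness is equivalent to $p$ being good, except possibly in sixteen cases which
we do not decide. These are types $B_2$, $B_3$, $B_4$, $C_3$, $C_4$, $C_5$, $D_4$, $D_5$, $E_6$,
$F_4$, $G_2$ for $p=2$, types $E_6$, $E_7$, $F_4$, $G_2$ for $p=3$, and type $E_8$ for $p=5$.
A full list in bad characteristic also remains open.

We follow \cite{MMMTZ1,MMMTZ2} in studying the category of endomorphisms of a cell
$2$-representation. By \cite[Theorem~2]{KMMZ}, the apex acts by projective functors. We deduce
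from this that the endomorphisms form a finite tensor category, possibly non-semisimple, which governs
the classification. For Theorems~\ref{thmB} and~\ref{thmC} we compute this category
directly. The proof of Theorem~\ref{thmA} has two parts:
\begin{itemize}
\item we pass to singular Soergel bimodules and count summands of parabolic permutation modules.
This shows that the Cartan matrix of the tensor category is invertible modulo $p$, which forces
semisimplicity;
\item we compare characteristics $p$ and $0$. Semicontinuity and integrality give opposite inequalities
on a Perron-Frobenius idempotent from \cite{KM}. The resulting equalities allow us to lift the
tensor category to the Witt vectors.
\end{itemize}

Sections~\ref{s2} and~\ref{s3} contain preliminaries on $2$-representations and on Soergel bimodules.
Section~\ref{s4} develops the general theory. Theorem~\ref{thmA} is proved in Section~\ref{s5},
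Theorems~\ref{thmB} and~\ref{thmC}\eqref{thmC.1} in Section~\ref{s6}, and
Theorem~\ref{thmC}\eqref{thmC.2} in Section~\ref{s7}.

{\bf Warning.} As in \cite{KMMZ}, our $2$-representations are ungraded, and $W$-invariant
polynomials of positive degree act as zero. We always use the weight lattice of $G$.

\section{$2$-categories and $2$-representations}\label{s2}

\subsection{Notation and conventions}\label{s2.1}

In this section and in Section~\ref{s4}, the ground field is any algebraically closed field $\FF$.
We use the terminology of \cite[Section~2]{KMMZ} for $2$-representations and that of
\cite{EGNO} for tensor categories. We view a fiat $2$-category $\cC$ as a monoidal category with
unit $\one$, by taking the direct sum of its morphism categories. A $2$-representation $\bN$ is
then a module category. Its abelianization is denoted by $\oN$.

We write $\rF_x$ for the indecomposable $1$-morphisms, $\rF_{x^*}=\rF_x^*$ for their adjoints,
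and $c_x$ for their classes in the split Grothendieck ring $A$. We call $\cC$ {\em admissible} if
\begin{itemize}
\item there are isomorphisms $\rF^{**}\cong\rF$, natural in $\rF$;
\item there is a linear monoidal self-equivalence of $\cC$, contravariant on $2$-morphisms,
which fixes every $1$-morphism up to isomorphism (we call it the {\em duality});
\item the algebra $\QQ\otimes A$ is split semisimple.
\end{itemize}
From now on, $\cC$ is admissible.

\subsection{Cells and special modules}\label{s2.2}

Each $\rF$ is a summand of $\rF\rF^*\rF$. Different left cells in a two-sided cell $\cJ$ are
incomparable, by \cite[Corollary~19]{KM}. Let $V_\cJ$ be the span of the $c_x$, $x\in\cJ$, in the
quotient of $A$ by the span of all $c_y$ with $y\not\leq_J\cJ$. It is an ideal of this quotient. As
a left module, it is the direct sum of the left cell modules $V_\cL$, $\cL\subset\cJ$. We have
\[
\QQ\otimes V_\cJ=\prod_{E\in\Irr(\cJ)}\End_\QQ(E),
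\]
where the sets $\Irr(\cJ)$ partition the set of simple $\QQ\otimes A$-modules.
The next lemma comes from \cite{KM}.

\begin{lemma}\label{lemPF}
There is an idempotent $e\in\mathbb{R}\otimes V_\cJ$, with all coefficients positive, which has rank one on
some $E_0\in\Irr(\cJ)$ and kills the other simple modules. For any such $e$, the module $E_0$
occurs once in each $\QQ\otimes V_\cL$. In particular, $\cJ$ contains $\dim E_0$ left cells.
\end{lemma}

\begin{proof}
Put $a=\sum_{x\in\cJ}c_x$. As $\rF$ is a summand of $\rF\rF^*\rF$, the operators $v\mapsto ava$
on $V_\cJ$ and $v\mapsto av$ on $V_\cL$ have positive matrices. The eigenvalues of the first one are
the products of two eigenvalues of $a$ on the same $E$. By the Perron-Frobenius Theorem, $a$ has a
single eigenvalue of maximal absolute value on $\bigoplus_EE$, it is simple, and the corresponding
projector $e$ has positive coefficients. On $V_\cL$, any $e$ as in the statement acts by a
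positive idempotent matrix, which has rank one.
\end{proof}

\subsection{The apex acts by projective functors}\label{s2.3}

The following is \cite[Theorem~2]{KMMZ}. It is stated there over $\mathbb{C}$, so we recall the
argument, in which the field plays no role.

\begin{theorem}\label{thmproj}
Let $\bN$ be simple transitive with apex $\cJ$. Then $\rF n$ is projective for all
$\rF\in\cJ$ and $n\in\oN$.
\end{theorem}

\begin{proof}
Let $t(m)$ be the class of the projective cover of $m$, so that $t(\rF m)\leq[\rF]t(m)$ coefficientwise.
Write $e=\sum e_xc_x$ and put $v=\sum e_xt(\rF_xn)$. Then $v\leq ev$. As $e$ acts by a positive
matrix and kills $ev-v$, we have $v=ev$. Hence each $\rF\in\cJ$ sends a projective cover of
$\rF_xn$ to a projective cover. So it sends the map $\alpha$ in a minimal projective presentation of
$\rF_xn$ to a radical morphism. Therefore $\alpha$ generates a proper $\cC$-stable ideal, and $\alpha=0$.
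\end{proof}

We will often use three consequences. First, each $\rF\in\cJ$ turns short exact sequences in $\oN$
into split ones. Second, by transitivity and adjunction, no non-zero object of $\oN$ is killed by all
of $\cJ$. Third, projective objects of $\oN$ are injective, because $\rF$ preserves injectives.

\section{Soergel bimodules}\label{s3}

\subsection{Soergel bimodules over the Witt vectors}\label{s3.1}

Let $\OO$ be the ring of Witt vectors of $\Bbbk$ and $\KK$ an algebraic closure of its fraction field.
Let $T\subset B\subset G$ be a maximal torus and a Borel subgroup, and $S$ the set of simple reflections.
Let $R$ be the symmetric algebra over $\OO$ of the character lattice of $T$, with generators in degree one.
{\em Soergel bimodules} are the summands of sums of shifts of tensor products of the graded bimodules
$R\otimes_{R^s}R$, $s\in S$. Up to shift, the indecomposable ones are indexed by $W$; we denote them by $B_w$.
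Morphism spaces are free of finite rank over $R$, and the Grothendieck ring is the Hecke algebra,
see \cite{Ab1,Ab2,EW1}.

Take morphisms of all degrees, apply $\OO\otimes_{R^W}-$ along the augmentation, and call the result
$\cS_\OO$. Extending scalars and splitting idempotents gives $\cS=\cS_\Bbbk$ and $\cS_\KK$. These
two are admissible: cyclicity and the duality are given by rotating and by flipping the diagrams
of \cite{EW1}. The $2$-category $\cS_\KK$ is that of Soergel bimodules over the coinvariant algebra.

As $\OO$ is complete, the $B_w$ are also the indecomposable $1$-morphisms of $\cS_\OO$ and of $\cS_\Bbbk$.
Their classes $c'_w\in\ZZ[W]$ form the $p$-canonical basis. The indecomposables of $\cS_\KK$ give
the Kazhdan-Lusztig basis $c_w$, and
\begin{equation}\label{eqtri}
c'_w\in c_w+\sum_{y<w}\ZZ_{\geq0}\,c_y .
\end{equation}

\subsection{Singular Soergel bimodules}\label{s3.2}

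Assume that $p$ is good or that $G$ has type $C$. For $I\subset S$, put $R^I=R^{W_I}$. By \cite{De},
$R$ is a Frobenius extension of $R^I$, free of rank $|W_I|$. The $2$-category of singular Soergel bimodules
has the subsets of $S$ as objects. Its $1$-morphisms are the summands of restrictions of Soergel
bimodules to $R^I$-$R^{I'}$-bimodules, see \cite{Wi1,Ab3}. As above, we obtain $\hS_\OO$, $\hS_\Bbbk$
and $\hS_\KK$. The last two are admissible: both adjoints of a bimodule are given by
$\Hom_{R^W}(-,R^W)$, and exchanging the two actions on the adjoint gives the duality.

Extension of scalars to $R$ on both sides preserves indecomposability, since it extends
scalars in the graded endomorphism ring. It identifies the indecomposable $R^I$-$R^{I'}$-bimodules with the
$B_w$ for which $w$ is longest in $W_IwW_{I'}$. For all three coefficient rings, the
Grothendieck ring is therefore the Schur ring
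\begin{equation}\label{eqschur}
A=\End_{\ZZ[W]}\Big(\bigoplus_{I\subset S}\ZZ[W/W_I]\Big).
\end{equation}
It has bases $c'_x$ and $c_x$, indexed by the triples $x=(I,w,I')$, and \eqref{eqtri} holds for
fixed $I$ and $I'$. We identify $w\in W$ with $(\varnothing,w,\varnothing)$. Each two-sided cell
meets $W$, and the intersection is a two-sided cell of $\cS_\Bbbk$ or $\cS_\KK$, respectively.

\begin{lemma}\label{lemsing}
The following holds over both $\Bbbk$ and $\KK$.
\begin{enumerate}[$($i$)$]
\item\label{lemsing.1} Restriction to the object $\varnothing$ is a biequivalence between the finitary
$2$-representations of $\hS$ and those of $\cS$. It respects simple transitivity and apexes.
\item\label{lemsing.2} Each simple transitive $2$-representation of $\hS(I,I)$ is the value at $I$ of a
simple transitive $2$-representation of $\hS$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Frobenius trace $R\to R^I$ is a split epimorphism. Hence the object $I$ splits the
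separable algebra $R\otimes_{R^I}R$ in $\cS$, cf.\ \cite{DR}. So $\hS(I,I')$ is the category of bimodules
in $\cS$ over two such algebras. Likewise, the value of a $2$-representation at $I$ is the category of
$R\otimes_{R^I}R$-modules in its value at $\varnothing$, and this formula extends any $2$-representation
of $\cS$. Each object at $I$ is a summand of one restricted from $\varnothing$, so stable ideals
correspond. This proves \eqref{lemsing.1}.

Let $\bN$ be as in \eqref{lemsing.2} and $0\neq n\in\bN$. Take as objects the $1$-morphisms with source $I$,
and as morphisms from $\rF$ to $\rF'$ the space $\Hom_\bN(n,\rF^*\rF'n)$, composed by adjunction.
The idempotent completion is a finitary $2$-representation of $\hS$ generated by its value $\bN$ at $I$.
Now factor out a maximal proper stable ideal.
\end{proof}

\subsection{The Schur ring at good primes}\label{s3.3}

\begin{lemma}\label{lemyoung}
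If $p$ is good and $A$ is given by \eqref{eqschur}, then $\Bbbk\otimes A$ has at least as many simple
modules as $\QQ\otimes A$.
\end{lemma}

\begin{proof}
We must show that the modules $\Bbbk[W/W_I]$ have at least as many non-isomorphic indecomposable
summands as $W$ has conjugacy classes. Write $\ell(\cdot)$ for the number of $p$-regular classes of a
group. Then $W$ has $\sum_g\ell(C_W(g))$ classes, where $g$ runs over the classes of $p$-elements.

Outside type $A$, an irreducible Weyl group for which $p$ is good has a proper parabolic subgroup of
index prime to $p$. One can take $A_{n-1}$ in types $B_n$, $C_n$ and $D_n$, the trivial group in types $G_2$ and $F_4$,
and $D_5$, $A_6$, $A_7$ in types $E_6$, $E_7$, $E_8$, respectively. Hence the smallest parabolic
subgroup $P$ containing a $p$-element $g$ is a product of symmetric groups $S_{p^a}$, and $g$ is a
full cycle in each factor. So $P$ determines $g$ up to $P$-conjugacy. Put $N=N_W(P)$. It follows that
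$C_W(g)$ surjects onto $N/P$. The kernel $C_P(g)$ is a $p$-group, so $\ell(C_W(g))=\ell(N/P)$.

Let $Q\ni g$ be a Sylow $p$-subgroup of $P$. Then $P$ is the smallest parabolic subgroup containing $Q$,
whence $(W/P)^Q=N/P$. The group $N_W(Q)/Q$ surjects onto $N/P$, with kernel $N_P(Q)/Q$ of order prime to $p$.
Thus $\Bbbk[(W/P)^Q]$ is a projective $N_W(Q)/Q$-module with $\ell(N/P)$ non-isomorphic indecomposable
summands. By \cite[Theorem~3.2]{Br}, these correspond to the indecomposable summands of $\Bbbk[W/P]$ with
vertex $Q$. Non-conjugate $g$ give non-conjugate $Q$, and the lemma follows.
\end{proof}

\subsection{Characteristic zero}\label{s3.4}

We use the following known result. Let $\cL$ be a left cell in a two-sided Kazhdan-Lusztig cell with group
$\Gamma$. By \cite{MMMTZ2}, the endomorphisms of the corresponding cell $2$-representation of $\cS_\KK$ form
the opposite of Lusztig's fusion category attached to $\cL\cap\cL^{-1}$. By \cite{BFO,Os2}, this category is
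Morita equivalent to $\mathrm{Vec}_\Gamma^\omega$. Here $\omega$ is trivial for non-exceptional cells. For
exceptional cells, $\Gamma=\ZZ/2$ and $\omega$ is non-trivial.

The indecomposable $1$-morphisms over $\KK$ are defined over $\QQ$. The ideals which we factor out in
Section~\ref{s4} are canonical, hence Galois invariant. Therefore the quotients, and the simple objects of their
abelianizations, are defined over the fraction field of $\OO$. We use this when choosing $\OO$-lattices.

\section{Generalities on simple transitive $2$-representations}\label{s4}

\subsection{Setup}\label{s4.1}

Fix a two-sided cell $\cJ$ of an admissible $2$-category $\cC$. In this section, $\bN$ denotes
a simple transitive $2$-representation with apex $\cJ$. Subsections~\ref{s4.1}--\ref{s4.4} adapt ideas of
\cite{MM1,MM2} and the double centralizer theorem of \cite{MMMTZ1}; see also \cite{St}. We give
proofs because we need the statements in arbitrary characteristic.

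Let $\cI$ be the largest $2$-ideal containing no $\mathrm{id}_\rF$ with $\rF\in\cJ$, and put $\cT=\cC/\cI$.

\begin{lemma}\label{lemann}
The ideal $\cI$ annihilates $\bN$.
\end{lemma}

\begin{proof}
We may first factor out all $\rF\not\leq_J\cJ$. For $n\in\bN$, let $n'\subset n$ be the sum of the
images of all $\alpha_n$, for $\alpha\colon\rH\to\one$ in $\cI$. If $n'=n$, then some $\alpha_n$ is onto,
and then so is $(\alpha^{r})_n\colon\rH^rn\to n$ for all $r$. For $\rF\in\cJ$, the $2$-morphism $\rF\alpha^r$
is a composite of $r$ radical morphisms in $\add(\cJ)$, so it vanishes for large $r$. Hence $n=0$.
By adjunction, for $\beta\colon\rH\to\rH'$ in $\cI$, the image of $\beta_n$ lies in $(\rH'n)'$. So the
$\beta_n$ generate a proper stable ideal, which must be zero.
\end{proof}

From now on, $\add(\cJ)$ is taken inside $\cT$. Let $\cA$ be its abelianization, realized as the category
of finite dimensional presheaves. We identify $\rF_x$ with the projective object it represents and denote
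its top by $L_x$. A proper ideal of $\add(\cJ)$ which is stable on both sides generates a $2$-ideal of $\cT$
containing no $\mathrm{id}_\rF$, $\rF\in\cJ$. Such an ideal is zero. Thus $\add(\cJ)$ is a simple transitive
$2$-representation of $\cC\boxtimes\cC^{\mathrm{op}}$, and Theorem~\ref{thmproj} gives:
\begin{equation}\label{eqtwo}
\rF Y\rF'\text{ is projective in }\cA,\quad\text{for all }\rF,\rF'\in\cJ\text{ and }Y\in\cA.
\end{equation}

Let $U\in\cA$ be the presheaf $\cT(-,\one)$. By adjunction, $\rF U\cong\rF$ for $\rF\in\add(\cJ)$.
For $n\in\oN$, let $Y\mapsto Y\otimes n$ be the right exact extension to $\cA$ of $\rF\mapsto\rF n$.
It commutes with the left action, and $Y\rF\otimes n\cong Y\otimes\rF n$. The natural map
$U\otimes n\to n$ becomes invertible after applying any $\rF\in\cJ$, so it is invertible.

\subsection{Cell $2$-representations}\label{s4.2}

For a left cell $\cL\subset\cJ$, the cell $2$-representation $\bM_\cL$ is the quotient of $\add(\cJ)$ by
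the largest left stable ideal containing no $\mathrm{id}_\rF$ with $\rF\in\cL$. The other left cells vanish in it.
We view $\oM_\cL$ as a full subcategory of $\cA$. Its simple objects are the $L_x$, $x\in\cL$, and we denote
their projective covers in $\oM_\cL$ by $P_x$. The projection extends to a right exact functor
$\pi_\cL\colon\cA\to\oM_\cL$ which commutes with the left action. It sends an object to its largest
quotient lying in $\oM_\cL$. Put $D_\cL=\pi_\cL(U)$. Then $\rF D_\cL\cong\pi_\cL(\rF)$, naturally in
$\rF\in\add(\cJ)$, and hence $\pi_\cL\cong-\otimes D_\cL$.

Let $\nu$ be the Nakayama functor of $\oM_\cL$. If $X$ is an endofunctor such that $X$ and its iterated
right adjoints $X^*$, $X^{**}$ are exact, then
\begin{equation}\label{eqnak}
\nu\circ X\cong X^{**}\circ\nu,\quad\text{naturally in }X,
\end{equation}
cf.\ \cite{FSS}. Indeed, on a projective $P$, both sides represent $m\mapsto\Hom(P,X^*m)^*$.

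\begin{lemma}\label{lemduflo}
The object $D_\cL$ is simple, and $\nu$ is isomorphic to the identity.
\end{lemma}

\begin{proof}
A composition factor $n$ of $D_\cL$ is killed by $\cJ\setminus\cL$. So it is not killed by some, and hence by
any, $\rF_x$ in $\cL$. The indecomposable object $P_x=\rF_xD_\cL$ is the direct sum of the non-zero objects $\rF_xn$.
Thus $D_\cL=L_d$ for some $d\in\cL$.

Choose $\varepsilon\in U(\rF_d)$ with non-zero image in $L_d$. It induces a surjection
$\rF_dD_\cL\to D_\cL$. For $\rF\in\cL$, the map $\pi_\cL(\rF\varepsilon)$ is then a split epimorphism, and so is
$\rF\varepsilon$. The duality gives $\eta\colon\one\to\rF_d$ such that $\rF\eta$ is a split monomorphism.
So $\eta$ induces a non-zero map $L_d\to P_d$, and $P_d$ is the injective hull of $L_d$.
As $\nu$ is an equivalence, $\nu D_\cL\cong D_\cL$. By \eqref{eqnak}, we get
$\nu(\rF D_\cL)\cong\rF^{**}D_\cL\cong\rF D_\cL$, naturally in $\rF$. Since
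$\add(\cJ)\to\bM_\cL$ is full and dense, $\nu\cong\mathrm{Id}$.
\end{proof}

\subsection{The tensor category of a cell}\label{s4.3}

Put $\bM=\bigoplus_\cL\bM_\cL$ and $D=\bigoplus_\cL D_\cL$. By a {\em morphism} between categories of the form $\oM$
or $\oN$ we mean a linear $\cC$-module functor. We write morphisms on the right of their arguments
and compose them accordingly.

By Subsection~\ref{s2.3}, every morphism is exact, since exactness can be tested after applying $\cJ$.
It also preserves projectives, since these are the summands of the objects $\rF n$, $\rF\in\cJ$.
Adjoints of morphisms are morphisms, and so are pointwise kernels and cokernels. Hence
\[
\cE:=\Mor(\oM,\oM)\qquad\text{and}\qquad\cE_\cL:=\Mor(\oM_\cL,\oM_\cL)
\]
are rigid abelian monoidal categories. For $n\in\oN$, let $\Phi_n\colon\oM\to\oN$ be the morphism $Y\mapsto Y\otimes n$.

\begin{proposition}\label{propE}
{\hspace{1mm}}
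\begin{enumerate}[$($i$)$]
\item\label{propE.1} Evaluation at $D_\cL$ is an exact fully faithful functor $\Mor(\oM_\cL,\oN)\to\oN$.
Moreover, $\Hom(\Phi_n,X)\cong\Hom(n,DX)$ for $X\in\Mor(\oM,\oN)$.
\item\label{propE.2} The category $\cE$ is an indecomposable finite multitensor category.
Its simple objects are indexed by $x\in\cJ$, with $DX_x=L_x$. The projective cover of $X_x$ is
$Q_x:=\Phi_{P_x}$, and $X_x^*\cong X_{x^*}$.
\item\label{propE.3} There are isomorphisms $X\cong X^{**}$, natural in $X\in\cE_\cL$.
\end{enumerate}
\end{proposition}

\begin{proof}
A map $f\colon D_\cL X\to D_\cL X'$ gives maps $\rF f\colon(\rF D_\cL)X\to(\rF D_\cL)X'$, natural in
$\rF\in\add(\cJ)$. By fullness of $\pi_\cL$, they define a transformation $X\to X'$ of module functors. It
is the only one which can evaluate to $f$, and it does so because $\rF_dD_\cL\to D_\cL$ is onto.
Next, the natural surjection $n=U\otimes n\to D_\cL\otimes n$ is invertible for $n=D_\cL X$, since
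$D_\cL\otimes(D_\cL X)\cong\pi_\cL(D_\cL)X=D_\cL X$. So every map $n\to D_\cL X$ factors through
$D_\cL\otimes n=D_\cL\Phi_n$. This proves \eqref{propE.1}.

Let $n\in\oN$ be simple and suppose that $D_\cL\otimes n=0$ for all $\cL$. Then $P_x\otimes n=0$ for all $x$.
So each $\rF_x$ is the target of a radical morphism in $\add(\cJ)$ which becomes surjective on $n$.
The radical is nilpotent, so $\cJ$ kills $n$, which is impossible. Therefore $n=D_\cL\otimes n$ for some $\cL$.
This $\cL$ is the only left cell in $\cJ$ which does not kill $n$. No left cell in $\cJ$ kills $\bN$, so
$\Mor(\oM_\cL,\oN)\neq0$ for all $\cL$. Together with \eqref{propE.1}, this gives all of \eqref{propE.2}
except the last formula. For that, use $\rF_xL_y=P_xX_y$ to get
\[
\Hom(P_x,DX_y^*)\cong\Hom(\rF_xL_y,D)\cong\Hom(L_y,P_{x^*}).
\]
By Lemma~\ref{lemduflo}, the last space is non-zero exactly when $y=x^*$.

Finally, \eqref{eqnak} and Lemma~\ref{lemduflo} give $D_\cL X\cong D_\cL X^{**}$, naturally in $X$.
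So \eqref{propE.3} follows from \eqref{propE.1}.
\end{proof}

\subsection{Reduction to module categories}\label{s4.4}

\begin{proposition}\label{propclass}
The assignment $\bN\mapsto\Mor(\oM,\oN)$ induces a bijection between equivalence classes of simple transitive
$2$-representations with apex $\cJ$ and of indecomposable exact $\cE$-module categories. The latter are
in bijection with those of any $\cE_\cL$.
\end{proposition}

\begin{proof}
The internal Hom from $\Phi$ to $\Phi'$ in $\Mor(\oM,\oN)$ is $\Phi'\Phi^*$. It is exact in $\Phi'$.
It is non-zero if $\Phi$ and $\Phi'$ are, since by transitivity $\Phi^*$ kills no non-zero object. So this module
category is exact and indecomposable.

For an algebra $\mathsf{A}$ in $\cE$, let $\bN_\mathsf{A}$ be the idempotent completion of the Kleisli category of the monad
$\mathsf{A}$ on $\bM$. It is a finitary $2$-representation. If $\Phi\neq0$, then every object of $\bN$ is a
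summand of some $P\Phi$, so $\bN\simeq\bN_{\Phi\Phi^*}$. Hence the assignment is injective.

An indecomposable exact module category $\cQ$ is the category of modules over some algebra $\mathsf{A}$ in $\cE$.
This algebra has no non-zero proper ideal. Indeed, the modules over a non-zero quotient form a
non-zero module subcategory closed under quotients. It contains all projectives of $\cQ$, so it equals $\cQ$.
Let $\bN$ be the quotient of $\bN_\mathsf{A}$ by a maximal proper stable ideal. It is simple transitive with apex
$\cJ$. The composite $\Phi\colon\bM\to\bN_\mathsf{A}\to\bN$ gives an algebra map $\mathsf{A}\to\Phi\Phi^*$,
which is onto since $\bN_\mathsf{A}\to\bN$ is full. So it is invertible, and $\cQ\simeq\Mor(\oM,\oN)$.
The last claim holds since $\cE$, being indecomposable, is Morita equivalent to $\cE_\cL$.
\end{proof}

\subsection{Decategorification}\label{s4.5}

Identify $V=V_\cJ$ with the split Grothendieck group of $\bM$, and its dual $V^\vee$ with the Grothendieck group
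of $\oM$. The Grothendieck ring $\Lambda$ of $\cE$ acts on both from the right. By
Proposition~\ref{propE}, the map $\Lambda\to V^\vee$, $\lambda\mapsto[D]\lambda$, is bijective.
So $a[D]=[D]\psi(a)$ defines a ring homomorphism $\psi\colon V\to\Lambda$. Put
\[
u=\sum_{y\in\cJ}\dim\cT(\rF_y,\one)\,[X_y]\in\Lambda .
\]

\begin{proposition}\label{propnum}
{\hspace{1mm}}
\begin{enumerate}[$($i$)$]
\item\label{propnum.1} The map $\psi$ is an isomorphism over $\QQ$, and $\Lambda=\End_A(V)$.
\item\label{propnum.2} We have $\psi(c_x)=u[Q_x]$ for all $x\in\cJ$.
\item\label{propnum.3} If the classes of projective objects span $\FF\otimes\Lambda$, then $\cE$ is semisimple.
This is always the case if $\FF$ has characteristic zero.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $v\mapsto v[D]$ is the Cartan map $V\to V^\vee$. By Theorem~\ref{thmproj}, left multiplication by
$c_x$, $x\in\cJ$, factors through it. As $\QQ\otimes V$ is unital, the Cartan map is injective.
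So $\psi$ is a rational isomorphism and $[D]$ generates $\QQ\otimes V^\vee$. An $A$-endomorphism of $V^\vee$ is thus
determined by its value on $[D]$, and $\Lambda$ realizes every value. Hence $\Lambda=\End_A(V^\vee)$.
The transpose of $X$ acting on $V$ is $X^*$ acting on $V^\vee$, which gives \eqref{propnum.1}.

For $\rF\in\cJ$ we have $\rF(Y\otimes P_x)\cong(\rF Y\rF_x)\otimes D$. By \eqref{eqtwo}, it follows that
\begin{equation}\label{eqflat}
-\otimes P_x\text{ is exact on }\cA .
\end{equation}
Apply this functor to a composition series of $U$. We have $U\otimes P_x=P_x$ and
$L_y\otimes P_x=DX_yQ_x$, which gives \eqref{propnum.2}.

By \cite[Theorem~6.6.1]{EGNO}, a non-semisimple finite tensor category with an isomorphism of additive
functors $\mathrm{Id}\cong(-)^{**}$ has a Cartan matrix which is singular over the ground field.
So, in \eqref{propnum.3}, each $\cE_\cL$ is semisimple. Then the unit of $\cE$ is projective, and $\cE$ is semisimple.
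In characteristic zero, the hypothesis follows from \eqref{propnum.1} and \eqref{propnum.2}.
\end{proof}

Assume that $\cE$ is semisimple. Let $\tau\colon\Lambda\to\ZZ$ be the sum of the coefficients of the simple summands of
the unit. The form $\tau(\lambda\mu)$ is symmetric and unimodular, and $\tau(\lambda\lambda^*)>0$ for
$\lambda\neq0$. Hence there are positive rational numbers $f_E$ such that
\begin{equation}\label{eqtau}
\tau(\lambda)=\sum_{E\in\Irr(\cJ)}f_E^{-1}\tr\big(\lambda,\Hom_A(E,\QQ\otimes V)\big).
\end{equation}
The $f_E$ with $[V_\cL:E]\neq0$ are the formal codegrees of the fusion category $\cE_\cL$.

\begin{corollary}\label{cortrace}
Assume that $\cE$ is semisimple. For each left cell $\cL\subset\cJ$ and each $\rF\in\add(\cJ)$, we have
\[
\sum_E\frac{[V_\cL:E]}{f_E}=1\qquad\text{and}\qquad\dim\cT(\one,\rF)=\sum_E\frac{\tr([\rF],E)}{f_E}.
\]
In particular, $\cJ$ contains $\sum_E\dim E/f_E$ left cells.
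\end{corollary}

\begin{proof}
For the first formula, apply \eqref{eqtau} to the unit of $\cE_\cL$. For $\rF=\rF_x$, the right hand side
of the second one is $\tau(\psi(c_x))=\tau(u[X_x])=\dim\cT(\rF_x^*,\one)$.
\end{proof}

\section{Simple transitive $2$-representations of $\cS$ in good characteristic}\label{s5}

\subsection{Setup and the main result}\label{s5.1}

In this section $p$ is good. We apply Section~\ref{s4} to both $\hS_\KK$ and $\hS_\Bbbk$, and mark the
data over $\Bbbk$ with a prime. Theorem~\ref{thmA} will be deduced from the following statement.

\begin{theorem}\label{thmlift}
Each two-sided cell $\cJ$ of $\hS_\KK$ is also a two-sided cell of $\hS_\Bbbk$. It contains a common
left cell $\cL$ such that $\cE'_\cL$ is a fusion category which has a lifting to $\OO$ with generic fiber $\cE_\cL$.
\end{theorem}

\subsection{The $p$-adic structure of a Kazhdan-Lusztig cell}\label{s5.2}

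\begin{lemma}\label{lempadic}
Let $\cJ$ be a two-sided cell of $\hS_\KK$. Then $\ZZ_p\otimes\Lambda$ is a product of full matrix rings
over $\ZZ_p$, indexed by $\Irr(\cJ)$. Correspondingly, $\ZZ_p\otimes V$ is a direct sum of ideals $V_E$,
and each $V_E$ contains a non-zero idempotent.
\end{lemma}

\begin{proof}
By Subsection~\ref{s3.4} and Lemma~\ref{lemsing}, each $\cE_\cL$ is group-theoretical of dimension $|\Gamma|$.
Formal codegrees of a spherical fusion category divide its dimension, see \cite[Theorem~2.13]{Os3}.
So $f_E^{-1}\in\ZZ_p$. If $(r_{ij})$ is an integral matrix form of the representation of $\Lambda$ corresponding to $E$, then
the associated matrix units are $f_E^{-1}\sum_xr_{ji}([X_x^*])[X_x]$. They lie in $\ZZ_p\otimes\Lambda$,
which proves the first claim.

By Proposition~\ref{propnum}\eqref{propnum.2}, $\psi$ identifies $V$ with $u\Lambda$. So $\ZZ_p\otimes V$ is the sum of the
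rings $V_E=u_E\mathrm{Mat}(\ZZ_p)$, where the $u_E$ are the components of $u$. The ring $\Bbbk\otimes V_E$ is the space of
matrices with product $(a,b)\mapsto au_Eb$. It has one simple module with non-zero action if $u_E\not\equiv0$
modulo $p$, and none otherwise. The rings $V_\cJ$ are the layers of a filtration of $A$ by ideals. So the number of simple
$\Bbbk\otimes A$-modules is at most the number of those $E$, over all cells, with $u_E\not\equiv0$.
By Lemma~\ref{lemyoung}, $u_E\not\equiv0$ for every $E$. Hence the right ideal $u_E\mathrm{Mat}(\ZZ_p)$
contains an idempotent of rank one.
\end{proof}

\subsection{Semisimplicity and comparison of traces}\label{s5.3}

Call a set $\cZ$ of indices {\em matched} if it is upward closed for the two-sided order over $\Bbbk$, and
the sets $\{c_x\}_{x\in\cZ}$ and $\{c'_x\}_{x\in\cZ}$ have the same span $\langle\cZ\rangle$. This span is an ideal,
so $\cZ$ is also upward closed over $\KK$. The empty set is matched. By induction, the next
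proposition therefore applies to every two-sided cell.

\begin{proposition}\label{propmatch}
Let $\cZ$ be matched, and let $\cJ'$ be maximal among the two-sided cells of $\hS_\Bbbk$ outside $\cZ$.
Then $\cJ'$ is a two-sided cell $\cJ$ of $\hS_\KK$, and $\cZ\cup\cJ$ is matched. The category $\cE'$ is
semisimple, and $f'_E=f_E$ for all $E\in\Irr(\cJ)$.
\end{proposition}

\begin{proof}
We compute in $A/\langle\cZ\rangle$, where $V'=V'_{\cJ'}$ is an ideal. Let $e$ and $E_0$ be given by
Lemma~\ref{lemPF} for $\cJ'$.

{\em Step 1: finding $\cJ$.} Let $\cJ$ be the set of all $y\notin\cZ$ such that $c_y$ occurs in some $c'_x$ with $x\in\cJ'$.
By positivity and \eqref{eqtri}, $\cZ\cup\cJ$ is upward closed over $\KK$. So $\cJ$ is a union of two-sided cells over $\KK$.
The element $e$ is a combination of all $c_y$, $y\in\cJ$, with positive coefficients. It therefore acts
non-trivially on the cell module of each of these cells. But $E_0$ is the only simple module of $\QQ\otimes A/\langle\cZ\rangle$
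on which $e$ is non-zero. Hence $\cJ$ is a single cell. We get $V'\subset V$ with torsion free quotient, and
$\Irr(\cJ')\subset\Irr(\cJ)$. By Lemma~\ref{lemPF}, both $\cJ$ and $\cJ'$ contain $\dim E_0$ left cells.

{\em Step 2: semisimplicity.} The lattice $V'$ is the intersection of $V$ with a sum of isotypic components.
By Proposition~\ref{propnum}\eqref{propnum.1}, restriction therefore gives a ring homomorphism
\[
\rho\colon\Lambda=\End_A(V)\longrightarrow\End_A(V')=\Lambda'.
\]
Over $\QQ$, it is the projection onto the factors indexed by $\Irr(\cJ')$. By Lemma~\ref{lempadic}, the order
$\ZZ_p\otimes\Lambda'$ contains a product of full matrix rings. That is a maximal order, so the two coincide.
Also, $\ZZ_p\otimes V'$ is the sum of the $V_E$ with $E\in\Irr(\cJ')$. Its image under $\psi'$ thus contains a
non-zero idempotent in each factor of $\ZZ_p\otimes\Lambda'$. By Proposition~\ref{propnum}\eqref{propnum.2}, this
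image lies in the two-sided ideal spanned by projective objects. So that ideal is all of $\ZZ_p\otimes\Lambda'$,
and $\cE'$ is semisimple by Proposition~\ref{propnum}\eqref{propnum.3}.

{\em Step 3: integrality.} The function $\tau'\circ\rho$ on $\Lambda$ is integer valued. By unimodularity, it equals
$\tau(z\,\cdot)$ for some $z\in\Lambda$. By \eqref{eqtau}, $z$ is central and its $E_0$-component is the
positive rational number $f_{E_0}/f'_{E_0}$. This number is an algebraic integer, so it is at least one.
Define linear forms on $\mathbb{R}\otimes V'$ by
\[
t(v)=\sum_{E\in\Irr(\cJ')}\frac{\tr(v,E)}{f_E},\qquad t'(v)=\sum_{E\in\Irr(\cJ')}\frac{\tr(v,E)}{f'_E}.
\]
We have just shown that $t'(e)\geq t(e)$.

{\em Step 4: semicontinuity.} Let $\cT_\OO$ be the image of $\hS_\OO$ in $\cT$. Its morphism spaces are $\OO$-forms of
those of $\cT$. The $2$-category $\Bbbk\otimes\cT_\OO$ is a quotient of $\hS_\Bbbk$ in which $\cJ'$ survives,
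so it surjects onto $\cT'$. By Corollary~\ref{cortrace}, we get $t'(c'_x)\leq t(c'_x)$ for all $x\in\cJ'$.

As $e$ has positive coefficients, Steps~3 and~4 give $t=t'$. So $f'_E=f_E$ for $E\in\Irr(\cJ')$.
Counting left cells with Corollary~\ref{cortrace}, we obtain
\[
\sum_{E\in\Irr(\cJ')}\frac{\dim E}{f_E}=\dim E_0=\sum_{E\in\Irr(\cJ)}\frac{\dim E}{f_E}.
\]
Thus $\Irr(\cJ')=\Irr(\cJ)$ and $V'=V$. By \eqref{eqtri} we have $\cJ'\subset\cJ$, and comparing ranks gives equality.
\end{proof}

\subsection{Lifting a cell $2$-representation}\label{s5.4}

We keep the above notation. Let $w$ be minimal in $\cJ\cap W$ for the Bruhat order. Then $c'_w=c_w$ in $V$.
Let $\cL$ and $\cL'$ be the left cells of $w$ over $\KK$ and $\Bbbk$. Each $c'_x$, $x\in\cL'$, occurs in some
product $c'_yc'_w=c'_yc_w\in V_\cL$. By positivity, $V'_{\cL'}\subset V_\cL$. The first formula of
Corollary~\ref{cortrace} shows that the ranks agree. Hence $V'_{\cL'}=V_\cL$ and $\cL'=\cL$.

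Let $\bM_\OO$ be the image of $\add(\cL\cup\cZ)\subset\hS_\OO$ under the functor $\rF\mapsto\rF D_\cL$.
This is an $\OO$-linear $2$-representation of $\hS_\OO$. Its morphism spaces are $\OO$-forms of those in
$\bM_\cL$, and $\bM_\cL$ is the idempotent completion of $\KK\otimes\bM_\OO$.

\begin{lemma}\label{lemflat}
We have $\Bbbk\otimes\bM_\OO=\bM'_\cL$. In particular, the forms $\langle\cdot,\cdot\rangle$ and
$\langle\cdot,\cdot\rangle'$ on $V_\cL$, given by $\dim\Hom$ in $\bM_\cL$ and in $\bM'_\cL$, coincide.
\end{lemma}

\begin{proof}
The $2$-representation $\Bbbk\otimes\bM_\OO$ is a quotient of $\add(\cL\cup\cZ)\subset\hS_\Bbbk$ in which $\cL$ survives.
So it surjects onto $\bM'_\cL$, and
\begin{equation}\label{eqcart}
\langle c'_x,c'_y\rangle'\leq\langle c'_x,c'_y\rangle,\quad\text{for all }x,y\in\cL.
\end{equation}
We have to prove equality. Both Cartan maps $V_\cL\to V_\cL^\vee$ have the form $v\mapsto v\cdot g$ for some
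$g\in V_\cL^\vee$. Over either field, every map of this form is an $A$-endomorphism of $V_\cL$ followed by the
Cartan map, because $\rF_xL_y=P_xX_y$. Hence the two Cartan maps differ by a unit of $\End_A(V_\cL)$.
As $E_0$ occurs once in $V_\cL$, this unit acts by $\pm1$ on the $E_0$-component. The vector $v=ec'_w$
lies in that component and has positive coordinates in the basis $c'_x$. Therefore
$\langle v,v\rangle'=\langle v,v\rangle$, which forces equality in \eqref{eqcart}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmlift}}\label{s5.5}

Let $X_x$ be a simple object of $\cE_\cL$. Choose a lattice $Y_x$ in $L_x=D_\cL X_x$, that is, an $\OO$-form
which is a presheaf on $\bM_\OO$. For $\rF\in\cL$, the presheaf $\rF Y_x$ is $\OO$-free. Its
reduction is projective by Lemma~\ref{lemflat} and Theorem~\ref{thmproj}. So $\rF Y_x$ is projective, and
belongs to $\bM_\OO$. A $2$-morphism which vanishes on $D_\cL$ vanishes on $D_\cL X_x$, hence on $Y_x$. Therefore
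$\rF\mapsto\rF Y_x$ induces an endomorphism $\widetilde{X}_x$ of the $2$-representation $\bM_\OO$, with generic fiber $X_x$.

Let $X$ and $X'$ be any endomorphisms of $\bM_\OO$. Over either field, the dimension of $\Hom(X,X')$ is
$\tau([X]^*[X'])$, and $[X]^*$ acts on $V_\cL$ as the adjoint of $[X]$ for the Cartan form. By \eqref{eqtau},
Proposition~\ref{propmatch} and Lemma~\ref{lemflat}, the two dimensions agree. The $\OO$-module $\Hom(X,X')$ is
the kernel of a map between torsion free modules. So it is saturated in $\bigoplus_P\Hom(PX,PX')$, where $P$ runs over the
indecomposables of $\bM_\OO$. Its reduction thus embeds in the corresponding space over $\Bbbk$, and by dimension equals it.

So $\Hom(X,X')$ commutes with both base changes. In particular, the reductions of the $\widetilde{X}_x$ are simple
and pairwise non-isomorphic. Their number is the rank of $\End_A(V_\cL)$, so they exhaust the simple objects of
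$\cE'_\cL$. By Nakayama's Lemma, every endomorphism of $\bM_\OO$ is a direct sum of copies of the $\widetilde{X}_x$.
The monoidal category of endomorphisms of $\bM_\OO$ is thus the required lifting. \qed

\subsection{Proof of Theorem~\ref{thmA}}\label{s5.6}

The global dimension of $\cE'_\cL$ is the reduction of that of $\cE_\cL$. It equals $|\Gamma|$, which is non-zero in $\Bbbk$.
A fusion category of non-zero dimension over $\Bbbk$ has a unique lifting to $\OO$, see \cite[Theorem~9.3]{ENO}.
Two such categories are equivalent if their liftings become equivalent over $\KK$, see \cite[Theorem~4.1]{Et}.

By Subsection~\ref{s3.4}, $\cE_\cL$ is the category of bimodules over a twisted group algebra in
$\mathrm{Vec}_\Gamma^\omega$. The cochains involved can be chosen with values in roots of unity of order prime to $p$.
The same data then define a fusion category of dimension $|\Gamma|$ over $\Bbbk$, together with a lifting whose generic fiber is $\cE_\cL$. By
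Theorem~\ref{thmlift} and the previous paragraph, this category is equivalent to $\cE'_\cL$.
So $\cE'_\cL$ is Morita equivalent to $\mathrm{Vec}_\Gamma^\omega$ over $\Bbbk$.

By Lemma~\ref{lemsing} and Proposition~\ref{propclass}, simple transitive $2$-representations of $\cS$ with apex
$\cJ\cap W$ now correspond to indecomposable semisimple module categories over $\mathrm{Vec}_\Gamma^\omega$.
These are given by subgroups together with trivializations of $\omega$ on them, see \cite{Os1} and \cite[Example~7.4.10]{EGNO}.
For trivial $\omega$, we get the conjugacy classes of pairs $(\Gamma_1,\xi)$. For $\Gamma=\ZZ/2$ with
non-trivial $\omega$, only the trivial subgroup is allowed. \qed

\section{Simple transitive $2$-representations of $\cS$ with apex $\{w_0\}$}\label{s6}

\subsection{Setup}\label{s6.1}

In this section $p$ is arbitrary. Let $Z=H_T^*(G/B;\OO)$, with its two $R$-module structures.
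Restriction to fixed points embeds $Z$ in the algebra of functions $W\to R$. Multiplication in $G$ gives a
coassociative algebra map $\Delta\colon Z\to Z\otimes_RZ$, which is dual to multiplication in $W$, see \cite{KK}. Put
\[
\mathtt{C}=Z\otimes_R\Bbbk\cong H^*(G/B;\Bbbk),\qquad\mathtt{H}=\Bbbk\otimes_RZ\otimes_R\Bbbk .
\]
By a theorem of Grothendieck, $\mathtt{H}$ is the Hopf algebra $\Bbbk\otimes\mathrm{CH}^*(G)$, see \cite{Ka,PS}.
Its graded Hopf quotients control motives of twisted flag varieties in \cite{PS}, and Theorem~\ref{thmB}
can be seen as an analogue of that theory.

Over the fraction field of $R$, a Soergel bimodule splits canonically into components indexed by $W$.
Let $z\in Z$ act on the component of $w$ by left multiplication with $z(w)$. This action commutes with all bimodule maps, and on tensor
products it is given by $\Delta$. It preserves the bimodule itself. Indeed, a tensor product of bimodules $R\otimes_{R^s}R$ is the
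equivariant cohomology of a Bott-Samelson variety, on which $Z$ acts by pull-back.

For a reduced expression of $w_0$, this variety maps birationally onto $G/B$. So $Z$ is a direct summand of
its cohomology. Bimodule endomorphisms of $Z$ are $Z$-linear, hence $\End(Z)=Z$ and $Z$ is indecomposable.
Thus $B_{w_0}=Z$ up to shift. Its class is $\sum_{w\in W}w$, so $\{w_0\}$ is the maximal two-sided cell.

\begin{proposition}\label{propchow}
For $\cJ=\{w_0\}$, the tensor category $\cE$ is equivalent to $\mathtt{H}\text{-}\mathrm{mod}$.
\end{proposition}

\begin{proof}
Using $\Delta$, we let $\cS$ act on $\mathtt{C}\text{-}\mathrm{mod}$ by the exact functors $\rF\otimes_R-$. We have
$B_{w_0}\Bbbk=\mathtt{C}$. So the free $\mathtt{C}$-modules form a $2$-representation, which is a quotient of $\add(B_{w_0})$.
As $\mathtt{C}$ is local, $B_{w_0}$ sends every non-zero module to a non-zero free one. It therefore sends every non-zero morphism
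to a non-radical one. Hence this quotient is simple transitive. It is the cell $2$-representation, and $D=\Bbbk$.

The coaction $\mathtt{C}\to\mathtt{C}\otimes\mathtt{H}$ lets an $\mathtt{H}$-module $X$ act by $m\mapsto m\otimes_\Bbbk X$.
By coassociativity, this gives a monoidal functor $\mathtt{H}\text{-}\mathrm{mod}\to\cE$. Its composite with evaluation at $D$
is the inclusion of $\mathtt{H}\text{-}\mathrm{mod}$ into $\mathtt{C}\text{-}\mathrm{mod}$. Conversely, elements of positive
degree in $R$ are endomorphisms of $\one$ which kill $D$. So they kill $DX$ for every $X\in\cE$, that is,
$DX$ is an $\mathtt{H}$-module. Evaluation is fully faithful by Proposition~\ref{propE}, so our functor is an equivalence.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{s6.2}

The category $\mathtt{H}\text{-}\mathrm{mod}$ is that of coherent sheaves on $\mathfrak{G}$ under convolution.
For a finite group scheme, Gelaki \cite{Ge} proved that the indecomposable exact module categories over this
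category are classified by the pairs $(\mathfrak{H},\xi)$, with $\mathfrak{H}$ a closed subgroup scheme and
$\xi\in H^2(\mathfrak{H},\mathbb{G}_m)$, up to conjugation by $\mathfrak{G}(\Bbbk)$. In our case
$\mathfrak{G}(\Bbbk)$ is trivial. Now apply Propositions~\ref{propclass} and~\ref{propchow}. \qed

\subsection{Proof of Theorem~\ref{thmC}\eqref{thmC.1}}\label{s6.3}

The graded algebra $\mathtt{H}$ is computed in \cite{Ka}. In the cases listed, a minimal system of homogeneous generators
has at least two elements. The two lowest ones, $y_1$ and $y_2$, have codimensions $3$ and $5$ if $p=2$, and
$4$ and $10$ if $p=3$. Both are primitive for degree reasons. So, for $\lambda\in\Bbbk$, the element $y_1+\lambda y_2$
generates a Hopf ideal. These ideals have different images in the cotangent space. Thus $\mathfrak{G}$ has infinitely
many closed subgroup schemes, and Theorem~\ref{thmB} applies. \qed

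\section{Simple transitive $2$-representations of $\cS$ in type $C_n$ with $p=2$}\label{s7}

\subsection{Setup and the main result}\label{s7.1}

Let $G=\mathrm{Sp}_{2n}$ with $n\geq6$, and let $p=2$. Here $\mathfrak{G}$ is trivial, so we have to use a different cell.
We have $R=\OO[x_1,\dots,x_n]$, on which $W$ acts by signed permutations. For $0\leq j\leq n$, let $I_j\subset S$ correspond
to $S_{n-j}\times W(C_j)$, and put $I=I_0$. Consider the admissible $2$-category $\cC=\hS_\Bbbk(I,I)$. It has $n+1$
indecomposable $1$-morphisms. Define the rings $Y_j$ and the $R^I$-bimodules $\Theta_j$ by
\[
Y_j=R^{I\cap I_j},\qquad\Theta_j=Y_j\otimes_{R^{I_j}}Y_j .
\]

\begin{theorem}\label{thmsp}
The set $\{\Theta_2\}$ is a two-sided cell of $\cC$. The corresponding tensor category $\cE$ is the category
of modules over the Hopf algebra $\Bbbk[y_1,y_2]/(y_1^2,y_2^2)$, where $y_1$ and $y_2$ are primitive.
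\end{theorem}

\subsection{The multiplication table}\label{s7.2}

Let $q$ denote the shift which raises degrees by one, and put $[j]=1+q+\dots+q^{j-1}$.

\begin{lemma}\label{lemtheta}
The indecomposable $1$-morphisms of $\cC$ are $\Theta_0,\dots,\Theta_n$. With $\Theta_{n+1}=0$, we have,
in the graded Grothendieck ring,
\begin{equation}\label{eqtheta}
\Theta_1\Theta_j=[j](q+q^{n-j})\,\Theta_j+[j+1]\,\Theta_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathbb{L}=\Bbbk(x_1^2,\dots,x_n^2)$ and $\mathbb{M}=\Bbbk(x_1,\dots,x_n)$. The field $\mathbb{L}$ is Galois,
with group $S_n$, over the fraction field of $\Bbbk\otimes_\OO R^W$. Extend scalars along $R^W\to\mathbb{L}$.
Then $R^I$ becomes $\mathbb{M}$, and $\Theta_j$ becomes
\[
\bigoplus_{\sigma\subset\{1,\dots,n\},\ |\sigma|=j}\mathbb{M}\otimes_{\mathbb{L}(x_i\,:\,i\notin\sigma)}\mathbb{M}.
\]
As $p=2$, the ring $\mathbb{M}\otimes_\mathbb{L}\mathbb{M}$ is local. The summands are cyclic modules over it with
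different annihilators, so they are indecomposable and pairwise non-isomorphic. The Galois group permutes them
transitively. Hence the $\Theta_j$ are indecomposable and pairwise non-isomorphic.

By \cite{Wi1}, the graded Grothendieck ring is the generic form of the commutative algebra of invariant functions on
pairs $(\ell,\ell')$ of Lagrangians in $\FF_q^{2n}$. Here $\Theta_j$ counts the $(n-j)$-dimensional subspaces of
$\ell\cap\ell'$. At $q=1$, it is the $j$-th elementary symmetric function in the $1+t_i$, where the $t_i$ are the
sign changes. So, at $q=1$, we have $\Theta_1\Theta_j=2j\Theta_j+(j+1)\Theta_{j+1}$. By positivity,
$\Theta_1\Theta_j=\lambda_j\Theta_j+\mu_j\Theta_{j+1}$ for general $q$.

Evaluating at a pair with $\dim\ell\cap\ell'=n-j-1$ gives $\mu_j=[j+1]$. A Lagrangian meets exactly $q[n]$ others
in a hyperplane. So evaluating at $\ell=\ell'$ gives
\[
[n]\binom{n}{j}_q+q[n]\binom{n-1}{j-1}_q=\lambda_j\binom{n}{j}_q+[j+1]\binom{n}{j+1}_q .
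\]
Thus $\lambda_j=[n]+q[j]-[n-j]=[j](q+q^{n-j})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmsp}}\label{s7.3}

By \eqref{eqtheta}, each $\{\Theta_j\}$ is a two-sided cell. Put $\rF=\Theta_2$ and $\cJ=\{\rF\}$. The ideals used
in Section~\ref{s4} are canonical, hence homogeneous. So $\cT$, $U$, $D$ and $P=\rF D$ are graded. We place $D$ in degree zero.
From $[2]\Theta_2=\Theta_1^2-\lambda_1\Theta_1$ we get, in $\cT$,
\[
\rF\rF=\frac{\lambda_2(\lambda_2-\lambda_1)}{[2]}\,\rF=(q^3+q^{n-1}+q^n+q^{2n-4})\,\rF .
\]
Now $\rF P$ is the sum of one shifted copy of $P$ for each composition factor of $P$. So $P$ has length four,
with composition factors in degrees $3$, $n-1$, $n$ and $2n-4$.

Let $\varepsilon\colon\rF\to\one$ be multiplication followed by the Frobenius trace $Y_2\to R^I$. It lowers degrees
by $2n-4$, the dimension of the Grassmannian of planes in $\mathbb{C}^n$. The ring $Y_2$ is generated by $R^I$ and $R^{I_2}$, so
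it is its own ring of bimodule endomorphisms. By adjunction, every map $\rF\to\one$ therefore has the form
$\varepsilon\circ(y\otimes1)$ with $y\in Y_2$. This has two consequences. First, $\varepsilon$ generates $U$, so the top
of $P$ lies in degree $2n-4$. Second, all composition factors of $U$ other than its top lie in
higher degrees than the top.

Suppose that $U$ has a composition factor $r>0$ degrees above its top. By \eqref{eqflat}, $P=U\otimes P$ then has a
subquotient which is the $r$-th shift of a non-zero quotient of $P$. So $P$ has a composition factor in degree
$2n-4+r$, which is false. Hence $U$ is simple, that is, $U\cong D$.

It follows that $\oM=\cA$ and that $D\Phi_m\cong m$ for all $m\in\cA$. By Proposition~\ref{propE}, evaluation
$\cE\to\cA$ is an equivalence. Right multiplication gives a monoidal functor $\cT\to\cE$. It identifies $\add(\rF)$ with the
projective objects, and $\varepsilon$ with the projective cover of the unit. The algebra
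$\mathtt{B}=\cT(\rF,\rF)=\End(P)$ has a basis in degrees
\[
0,\quad-a,\quad-a-1,\quad-2a-1,\qquad\text{where }a=n-4\geq2 .
\]

Choose a homogeneous $\delta\colon\rF\to\rF\rF$ with $(\varepsilon\varepsilon)\circ\delta=\varepsilon$.
For $X,X'\in\cE$, it gives a natural map
\[
\Hom(\rF,X)\otimes\Hom(\rF,X')\longrightarrow\Hom(\rF,XX').
\]
This map is invertible when $X$ and $X'$ are the unit, hence always, by exactness. In particular,
$\Hom(\rF,\rF\rF\rF)$ is freely generated over $\mathtt{B}^{\otimes3}$ by $(\delta\rF)\circ\delta$. The element
$(\rF\delta)\circ\delta$ has the same degree and the same composite with $\varepsilon\varepsilon\varepsilon$.
The degree zero part of $\mathtt{B}^{\otimes3}$ is $\Bbbk$, so the two elements are equal. Thus $\Hom(\rF,-)$ is a
fiber functor, and $\cE$ is the category of modules over a graded Hopf algebra with underlying algebra $\mathtt{B}^{\mathrm{op}}$.

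Let $y_1$ and $y_2$ be basis elements of degrees $-a$ and $-a-1$. Since $a\geq2$, they are primitive and square to
zero, for degree reasons. The coproduct of $y_1y_2$ contains $y_1\otimes y_2+y_2\otimes y_1$. So $y_1y_2$ spans
the lowest degree and is not primitive. The commutator of $y_1$ and $y_2$ is primitive of that degree, hence zero. \qed

\subsection{Proof of Theorem~\ref{thmC}\eqref{thmC.2}}\label{s7.4}

The Hopf ideals $(y_1+\lambda y_2)$, $\lambda\in\Bbbk$, define infinitely many closed subgroup schemes of the spectrum of the Hopf algebra in
Theorem~\ref{thmsp}. By \cite{Ge} and Proposition~\ref{propclass}, $\cC$ has infinitely many pairwise
non-equivalent simple transitive $2$-representations. By Lemma~\ref{lemsing}, so do $\hS_\Bbbk$ and $\cS$. \qed

\end{document}
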